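\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\ve{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\smallskip\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{A short proof of the local picture theorem\\ on the scale of topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Meeks, P\'erez and Ros that describes an embedded minimal surface of injectivity radius zero near points of almost-minimal injectivity radius. The hardest step of the original proof shows that each plane in the limit carries at least two points where the curvature blows up. We obtain this by counting sheets and applying a length-area inequality.
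\end{abstract}

\section{Introduction.}

The subject of this paper is the shape of a complete embedded minimal surface near points where its injectivity radius is very small. The ambient three-manifold is assumed to be homogeneously regular\footnote{That is, for some $\ve>0$, all balls of radius $\ve$ are uniformly $C^2$-close to a Euclidean ball in exponential coordinates.}. Meeks, P\'erez and Ros~\cite{mpr} showed that rescaling at suitable points produces a properly embedded minimal surface in $\R^3$, a parking garage structure, or a singular lamination of a restricted type. Our aim is to give a simpler proof of their theorem.

We write $B_M(p,r)$ for an open metric ball in a Riemannian manifold $M$, $I_M$ for the injectivity radius function, and $\lambda M$ for $M$ with its distances multiplied by $\lambda$. Euclidean balls are denoted by $\B(x,r)$, and $\B(r)=\B(\vec 0,r)$.

\begin{theorem}[Meeks, P\'erez and Ros]\label{main}
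There is a smooth decreasing function $\delta\colon(0,\infty)\to(0,1/2)$, with $r\,\delta(r)\to\infty$ as $r\to\infty$, that has the following property. Let $M$ be a complete embedded minimal surface of injectivity radius zero in a homogeneously regular three-manifold $N$. One can choose points $p_n\in M$ so that, with $\lambda_n=1/I_M(p_n)$, the numbers $\ve_n=n/\lambda_n$ tend to zero and:
\begin{description}
\item[{\it 1}] The component of $M\cap B_N(p_n,\ve_n)$ through $p_n$ has compact closure $M_n$, with $\partial M_n\subset\partial B_N(p_n,\ve_n)$. If $r_n\delta(r_n)=n$, then $M_n\subset B_M(p_n,\frac{r_n}{2}I_M(p_n))$.
\item[{\it 2}] $\lambda_nI_M\geq 1-\frac1n$ on $M_n$.
\item[{\it 3}] The balls $\lambda_nB_N(p_n,\ve_n)$ converge uniformly to flat $\R^3$, with $p_n$ identified with $\vec 0$.
\end{description}
Moreover, exactly one of the following holds.
\begin{description}
\item[{\it 4}] The $\lambda_nM_n$ have uniformly bounded Gaussian curvature on compact sets. They converge with multiplicity one, in $C^k$ on compact sets for every $k$, to a connected, properly embedded minimal surface $M_\infty\ni\vec 0$ with $I_{M_\infty}\geq1$ and $I_{M_\infty}(\vec 0)=1$.
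\item[{\it 5}] Up to a rotation, the $\lambda_nM_n$ converge to a minimal parking garage structure (Definition~\ref{defpg}) with horizontal planes and at least two vertical columns. If the $\lambda_nM_n$ have bounded genus, then there are exactly two columns, they are oppositely handed, and for each $R>0$ the surface $(\lambda_nM_n)\cap B_{\lambda_nN}(p_n,R)$ has genus zero when $n$ is large.
\item[{\it 6}] There are a nonempty closed set $\cS\subset\R^3$, a minimal lamination $\cL$ of $\R^3-\cS$ and a relatively closed set $S(\cL)\subset\cL$ such that the $\lambda_nM_n$ converge to $\cL$ away from $\Delta=\cS\cup S(\cL)$. The lamination has both flat and nonflat leaves. Up to a rotation, the closure of each flat leaf is a horizontal plane $P$. The set $P\cap\Delta$ has at least two points, any two of them are at distance at least $1$, and either $P\cap\Delta\subset\cS$ or $P\cap\Delta\subset S(\cL)$.
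\end{description}
\end{theorem}

As in~\cite{mpr}, we do not assert that the sphere in item~1 is transverse to $M$. In item~4, the convergence in exponential coordinates is as smooth as the convergence of the metrics allows\footnote{If only $C^2$ bounds on the metric of $N$ are assumed, it is $C^{2,\alpha}$. It becomes $C^k$ for every $k$ after the coordinates are adjusted by $C^2$-small diffeomorphisms.}.

The longest part of the proof in~\cite{mpr} is Proposition~4.23 there, which excludes a plane with a single point of $\Delta$. It blows up a nonflat leaf at its vertical points and identifies the limits as helicoids. It then foliates the leaf by arcs and maps an enlargement of it quasiconformally onto half of a helicoid. Our Proposition~\ref{key} replaces all of this and uses no information on the shape of the leaf near its axis. The same proposition excludes planes with no point of $\Delta$, which gives the properness in item~4. We also obtain the function $\delta$ from a single compactness argument, and we prove the assertions on the genus by counting the boundary curves of two disks joined by bands.

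Like the original, our proof rests on the Colding--Minicozzi theory of disks, on Meeks' regularity theorem, and on facts about stable laminations. These results are stated in Section~\ref{prelim}. No result of~\cite{mpr} is assumed, but the overall plan is theirs, and Lemmas~\ref{planes}, \ref{slab}(b) and~\ref{connected} follow the ideas of their Lemmas~4.11, 4.13 and Proposition~4.21. Cutting a double spiral along a short curve to control flux is an idea of Colding and Minicozzi~\cite{cmprop,cm4}; it also appears, together with parabolicity, in Proposition~4.18 of~\cite{mpr}. The length-area method is that of Ahlfors~\cite{ahl}. Sheets are counted in a similar way by Bernstein and Tinaglia~\cite{bt}, and Lemma~\ref{far} is a form of an argument in~\cite{cmcy,mr}. We do not address the conjecture of~\cite{mpr} that item~6 never occurs.

The paper is organized as follows. Section~\ref{prelim} fixes the setting and lists the quoted results. Section~\ref{garage} treats the topology of parking garage limits. Section~\ref{secproof} proves Theorem~\ref{main}.

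\section{Preliminaries.}\label{prelim}

\begin{definition}{\rm
Let $S_n$ be a complete embedded minimal surface in a Riemannian three-manifold $N_n$, and let $p_n\in S_n$. The sequence is {\it admissible} if there are $R_n\to\infty$ such that:
\begin{enumerate}[({A}1)]
\item Exponential coordinates identify $B_{N_n}(p_n,R_n)$ with $\B(R_n)$, and these balls, rescaled to radius one, converge in $C^2$ to the flat unit ball.
\item $I_{S_n}\geq1-1/R_n$ on $B_{S_n}(p_n,R_n)$.
\end{enumerate}}
\end{definition}

We work in these coordinates. Let $S_n(a,r)$ be the closure of the component of $S_n\cap\B(a,r)$ through $a$, and let $A$ be the second fundamental form. The letter $C$ denotes constants independent of $n$ and of the parameters $\ve$ and $k$ used below.

The first quoted result consists of the chord-arc bound (\cite[Proposition~1.1]{cmcy}, \cite[Theorem~13]{mr}) and the one-sided curvature estimate (\cite[Corollary~0.4]{cm4}, \cite[Theorem~7]{mr})\footnote{The constants in~\cite{mr} depend on the ambient manifold. They are uniform along an admissible sequence, because countably many almost flat balls can be placed far apart in one homogeneously regular metric on $\R^3$.}.

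\begin{theorem}\label{CM1}
For an admissible sequence there are $r_*,\eta\in(0,1/4)$ and $C$ such that the following hold for $n$ large, $a\in B_{S_n}(p_n,R_n/2)$ and $r\leq r_*$.
\begin{enumerate}[(a)]
\item $S_n(a,r)$ is a compact disk with boundary in $\partial\B(a,r)$, and it lies in $B_{S_n}(a,Cr)$.
\item Let $F$ be a compact embedded minimal surface with $\partial F\cap\B(a,r)=\emptyset$. If $F$ meets $\B(a,\eta r)$ and is disjoint from $S_n(a,r)$, then $|A|\leq C/r$ on $S_n(a,\eta r)$.
\end{enumerate}
\end{theorem}

For the rest of this section and in Section~\ref{garage}, let $\Sigma_n=S_n(p_n,s_n)$, where $s_n\to\infty$ and $\Sigma_n\subset B_{S_n}(p_n,R_n/2)$. After passing to a subsequence, there are a closed set $\Delta\subset\R^3$ and a minimal lamination $\cL_0$ of $\R^3-\Delta$ with these properties~\cite[Section~I.1 and Appendix~B]{cm4}. Each $x\in\Delta$ is a limit of points $a_n\in\Sigma_n$ with $|A|(a_n)\to\infty$. On compact subsets of $\R^3-\Delta$ the curvature is uniformly bounded, and $\Sigma_n\to\cL_0$, in $C^\alpha$ as laminations and smoothly along leaves.

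The next theorem is the local description of Colding and Minicozzi. See~\cite[Theorems~0.2 and~5.8]{cm2} for the disk, and \cite[Corollary~I.1.9 and Theorem~I.0.10]{cm4} for the remaining assertions. As in~\cite{mpr}, we use it and Theorem~\ref{meeks} in their Riemannian form; compare~\cite{bt,wh}.

\begin{theorem}\label{CM2}
After decreasing $r_*$, each $x\in\Delta$ lies on a minimal graph $D(x)$ of gradient at most $1$ over a planar disk of radius $2r_*$ centered at $x$, with $D(x)\cap\Delta=\{x\}$. The punctured disk $D(x)-\{x\}$ lies in a leaf of $\cL_0$ and is the smooth limit of embedded $2$-valued graphs in the $\Sigma_n$. Over any compact annulus around $x$ and for $n$ large, exactly one further sheet of $\Sigma_n$ lies between the two sheets of this graph.
\end{theorem}

\begin{theorem}[Meeks~\cite{me}]\label{meeks}
Suppose that $\cL_0$ is the restriction of the foliation by horizontal planes and that $\Delta$ is a locally finite union of disjoint Lipschitz graphs over the $x_3$-axis. Then these graphs are vertical lines.
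\end{theorem}

We call a leaf {\it stable} if its two-sided cover is stable.

\begin{theorem}\label{stable}
\begin{enumerate}[(a)]
\item Limit leaves of $\cL_0$ are stable~\cite{mprlim}. So are the other leaves to which the convergence has multiplicity greater than one~\cite[Section~3]{mprrem}.
\item A complete, two-sided, stable minimal surface in $\R^3$ is a plane~\cite{cp,fs}.
\item A minimal lamination of a punctured ball with stable leaves extends to a minimal lamination of the ball~\cite[Corollary~7.1]{mprrem}.
\end{enumerate}
\end{theorem}

We will use two elementary lemmas repeatedly.

\begin{lemma}\label{short}
Let $x\in\Delta$ and let $\ve>0$ be small. For $n$ large, any two points of $\Sigma_n\cap\B(x,\ve)$ are joined in $\Sigma_n$ by a path of length at most $C\ve$.
\end{lemma}
\begin{proof}
Take $a_n\to x$ with $|A|(a_n)\to\infty$, and put $r=2\ve/\eta$. For $n$ large, Theorem~\ref{CM1}(b) shows that no component of $\Sigma_n\cap\overline\B(a_n,r)$ other than the one through $a_n$ meets $\B(x,\ve)$. By Theorem~\ref{CM1}(a), that component has intrinsic diameter at most $C\ve$.
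\end{proof}

\begin{lemma}\label{fill}
Let $\Omega_n\subset\Sigma_n$ be compact regions whose piecewise smooth boundaries lie in a fixed compact set. For $n$ large, ${\rm Area}(\Omega_n)\leq C\,{\rm Length}(\partial\Omega_n)$. If $\partial\Omega_n$ lies in a fixed solid ellipsoid or solid circular cylinder, then so does $\Omega_n$.
\end{lemma}
\begin{proof}
By (A1), ${\rm div}\,\nabla|x|^2\geq1$ on $\Sigma_n$. So the $\Omega_n$ lie in a fixed ball, and the divergence theorem gives the area bound. The quadratic function that defines an ellipsoid or a cylinder has a Hessian of positive trace on every plane. Hence it is subharmonic on $\Omega_n$ for $n$ large, and the maximum principle applies.
\end{proof}

The regions $\Omega_n$ will come from the fact that a $1$-cycle mod $2$ in a disk bounds a region. The cycle need not be embedded.

\section{Parking garage structures and their genus.}\label{garage}

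Where $\Sigma_n$ is transverse to vertical lines, its sheets are ordered by height. Lifting a horizontal path preserves this order and the number of sheets between two given ones. Since $\Sigma_n$ separates the ball that contains it, it is orientable, and consecutive sheets have opposite normals.

\begin{definition}\label{defpg}{\rm
The $\Sigma_n$ converge to a {\it minimal parking garage structure} if the following hold. The lamination $\cL_0$ is the restriction of the foliation by horizontal planes. The set $\Delta$ is a locally finite union of vertical lines, the {\it columns}. Each column is right or left handed. Here a column is {\it right handed} if, in any compact range of heights and for $n$ large, every lift to $\Sigma_n$ of a small counterclockwise circle around it ends two sheets above its starting point. It is {\it left handed} if these lifts end two sheets below.}
\end{definition}

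Thus, around a column, $\Sigma_n$ consists of two multivalued graphs that spiral together. We assume this type of convergence throughout the section.

\begin{lemma}\label{onecol}
Let $U\subset\R^2$ be compact and convex, and suppose that $U\times\R$ meets exactly one column $l$. Given $H>0$ and $n$ large, every loop in $\Sigma_n\cap(U\times[-H,H])$ is contractible in $\Sigma_n$.
\end{lemma}
\begin{proof}
Fix a small $\ve>0$. Lifting the horizontal segments that run toward $l$ deforms the loop into the $\ve$-neighborhood of $l$. Choose $a_i\in\Sigma_n$ within $\ve$ of the point of $l$ at height $i\ve$, for $|i\ve|\leq H+1$. By Lemma~\ref{short}, we can join $a_i$ to $a_{i+1}$ by a path $c_i$ of length at most $C\ve$.

Divide the loop into arcs of length at most $\ve$, and join each division point to the nearest $a_i$ by a path of length at most $C\ve$. Loops of length less than $1$ are contractible by (A2). So our loop is homotopic to a closed path in the chain $\cdots c_ic_{i+1}\cdots$. Such a path factors through an interval and is therefore contractible.
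\end{proof}

\begin{proposition}\label{genus}
If two columns have the same handedness, then the genus of $\Sigma_n$ in some fixed ball tends to infinity. If there are exactly two columns and they are oppositely handed, then for each $R$ the surface $\Sigma_n\cap\B(R)$ has genus zero when $n$ is large.
\end{proposition}
\begin{proof}
Let $l_1,l_2$ be the two columns and fix $R$. Let $Q_i$ be a thin solid ellipsoid of revolution about $l_i$ that reaches the heights $\pm(R+2)$ and whose boundary is transverse to all $\Sigma_n$. By Lemmas~\ref{onecol} and~\ref{fill}, the components of $\Sigma_n\cap Q_i$ are disks for $n$ large. All points of $\Sigma_n\cap Q_i$ with $|x_3|\leq R+1$ lie in one such disk $W_i$, since they can be joined to a chain $\cdots c_jc_{j+1}\cdots$ very close to $l_i$.

Take an embedded horizontal arc $\gamma$ from $l_1$ to $l_2$ that avoids the other columns and is radial near its ends. Let $\gamma_1,\dots,\gamma_m$ be its lifts running from $\partial W_1$ to $\partial W_2$ and starting in $\{|x_3|\leq R+\frac12\}$, in order of height. Then $m\to\infty$ as $n\to\infty$. Let $G\subset\Sigma_n$ be the union of $W_1$, $W_2$ and narrow bands around the $\gamma_j$. Its Euler characteristic is $2-m$.

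Orient $\Sigma_n$ so that the normal points up along the even $\gamma_j$. The oriented circle $\partial W_i$ then runs counterclockwise along the spiral through the even $\gamma_j$, and clockwise along the spiral through the odd ones. So if $l_i$ is right handed, $\partial W_i$ meets the bands in the cyclic order
\[
2,4,6,\dots,5,3,1,
\]
and if $l_i$ is left handed, it meets them in the reverse order. When the two orders agree, $G$ has at most two boundary curves, and so its genus is at least $(m-2)/2$. This proves the first assertion. When the orders are opposite, $G$ has $m$ boundary curves and genus zero.

For the second assertion, take $\gamma$ straight and let $\Pi$ be the vertical plane that bisects it. Given a loop in $\Sigma_n\cap\B(R)$, slide each of its crossings with $\Pi$ along its sheet, within $\Pi$, to a point of some $\gamma_j$. The loop becomes a product of paths with ends in $G$, each on one side of $\Pi$. By Lemma~\ref{onecol}, each path is homotopic, with fixed ends, to a path in $G$. Since $G$ has genus zero, any two loops in $\Sigma_n\cap\B(R)$ have intersection number zero.
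\end{proof}

\section{The Proof of Theorem~\ref{main}.}\label{secproof}

\subsection{The choice of points and items 1, 2, 3.}

\begin{lemma}\label{far}
In an admissible sequence, let $a_n,b_n\in B_{S_n}(p_n,R_n/4)$ be bounded in $\R^3$, with $|a_n-b_n|\to0$ and $d_{S_n}(a_n,b_n)\to\infty$. Then, along a subsequence, $B_{S_n}(a_n,T)$ converges smoothly to a flat disk of radius $T$ for every $T>0$.
\end{lemma}
\begin{proof}
By Theorem~\ref{CM1}(a), the disks $S_n(a_n,r_*)$ and $S_n(b_n,r_*)$ are disjoint for $n$ large. By part (b), both have bounded curvature near their centers. So $a_n$ and $b_n$ have disjoint graphical neighborhoods of a fixed size. By the maximum principle, these have the same subsequential limits. Hence all points within a fixed intrinsic distance of $a_n$ again satisfy the hypotheses on distances, and the argument can be repeated.

It follows that a subsequence of the pointed surfaces $(S_n,a_n)$ converges to a complete minimal surface of bounded curvature. Over compact parts of its universal cover we have two disjoint graphs in $S_n$. Their normalized differences converge to a positive Jacobi function, so the limit is a plane by Theorem~\ref{stable}(b).
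\end{proof}

\begin{proposition}\label{chord}
For each $R>0$ there is $T(R)$ such that, in every admissible sequence, $S_n(p_n,R)\subset B_{S_n}(p_n,T(R))$ for $n$ large.
\end{proposition}
\begin{proof}
Otherwise, a diagonal choice gives an admissible sequence and paths in $S_n\cap\B(R)$ that start at $p_n$ and reach intrinsic distance $T_n$ from it, where $T_n\to\infty$ and $T_n<R_n/4$. Mark points on the path at distances $\sqrt{T_n},2\sqrt{T_n},\dots$ from $p_n$. Their number tends to infinity, so two of them, $a_n$ and $b_n$, satisfy the hypotheses of Lemma~\ref{far}. Then $\partial B_{S_n}(a_n,3R)$ lies outside $\B(R)$ for some large $n$. But the path crosses this boundary between $a_n$ and $b_n$, a contradiction.
\end{proof}

We may take $T$ nondecreasing and at least $1$. Define
\[
\delta(r)=\sum_{k=1}^\infty\frac{1}{r+2^{k+1}T(k)}.
\]
This function is smooth, decreasing and less than $1/2$, and $r\,\delta(r)$ increases to infinity. If $r\leq2T(n)$, then $r\,\delta(r)<(n-1)+\sum_{k\geq n}2^{-k}\leq n$. Hence
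\begin{equation}\label{rn}
r_n>2T(n).
\end{equation}

Now let $M\subset N$ be as in Theorem~\ref{main}. For each $j\geq2$ there is $q_j\in M$ with
\begin{equation}\label{pick}
I_M(q_j)\leq j^{-2},\qquad I_M\geq(1-\tfrac1j)\,I_M(q_j)\quad\mbox{on }B_M(q_j,jI_M(q_j)).
\end{equation}
This is the selection argument known as Hofer's lemma. Start at any point that satisfies the first condition. While the second fails, move to a point of the ball that violates it. The process stops, since otherwise it gives a Cauchy sequence along which the positive continuous function $I_M$ tends to zero.

Rescaling at $q_j$ by $1/I_M(q_j)$ gives an admissible sequence with $R_j=j$. Choose an increasing sequence $j(n)\geq\max\{n,2T(n)\}$ such that the inclusion in Proposition~\ref{chord} holds for $R=n$ and all $j\geq j(n)$. Put $p_n=q_{j(n)}$. Then $\ve_n\leq1/n$. Item~1 follows from (\ref{rn}) and the completeness of $M$, item~2 from (\ref{pick}), and item~3 from homogeneous regularity. These items remain true if we pass to a subsequence of the $p_n$ and renumber it.

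From now on $\Sigma_n=\lambda_nM_n$, and we pass to a subsequence with limit $(\cL_0,\Delta)$ as in Section~\ref{prelim}. We will renumber at the end of the proof.

By the Gauss equation, the Gaussian curvature of $\Sigma_n$ is at most $o(1)$. So for $n$ large, $p_n$ has no conjugate points within distance $2$. As the injectivity radius at $p_n$ is $1$, Klingenberg's lemma gives a simple geodesic loop $\beta_n\subset\Sigma_n$ of length $2$ based at $p_n$.

\subsection{The planes of the limit.}

\begin{lemma}\label{planes}
The closure of every stable leaf of $\cL_0$ is a plane.
\end{lemma}
\begin{proof}
Let $L$ be a stable leaf. Form $\widehat L$ by adding the points $x\in\Delta$ with $D(x)-\{x\}\subset L$. These points are isolated in $\widehat L$, so $\widehat L$ is stable. By Theorem~\ref{stable}(b), it suffices to show that $\widehat L$ is complete.

Suppose that $\gamma$ is a divergent path of finite length in $\widehat L$. It tends to a point $x$, which must lie in $\Delta$, and we may assume $\gamma\subset\B(x,r_*/2)$. Then $\gamma$ misses $D(y)$ for every $y\in\Delta\cap\B(x,r_*/2)$. Otherwise $D(y)$ would lie in $\widehat L$, and $\gamma$ would stay in a compact part of it. In particular, $\gamma$ lies on one side of $D(x)$, which we call the upper side.

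Suppose that points $y_i\in\Delta$ tend to $x$ from above. The disks $D(y_i)$ do not cross $D(x)$. By the maximum principle, near $x$ they lie strictly above $D(x)$ and converge to it. So for $i$ large, $D(y_i)$ separates $x$ from a given point of the tail of $\gamma$ inside a small ball. This is impossible, because $\gamma$ misses $D(y_i)$.

Thus some small ball about $x$ contains no point of $\Delta$ above $D(x)$. By Theorem~\ref{stable}(a), the union of the stable leaves is closed in $\R^3-\Delta$. So its part on or above $D(x)$ is a lamination of the punctured ball, and it extends across $x$ by Theorem~\ref{stable}(c). A path of finite length in a leaf that tends to $x$ eventually lies in the leaf through $x$. That leaf is $D(x)$, a contradiction.
\end{proof}

With Theorems~\ref{CM2} and~\ref{stable}(a), this gives two properties.
\begin{enumerate}[(P1)]
\item Each $x\in\Delta$ lies in a plane $P$ such that $P-\Delta$ is a leaf and $P\cap\Delta$ is discrete.
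\item A nonflat leaf is not a limit leaf, and the convergence to it has multiplicity one.
\end{enumerate}

Call a plane a {\it wall} if no leaf of $\cL_0$ has points on both of its sides. The closure of a flat leaf is a wall. By (P1) and the maximum principle, every wall is either the closure of a leaf or disjoint from $\cL_0\cup\Delta$. The walls parallel to a given plane form a closed set.

\begin{lemma}\label{slab}
There are $\mu>0$ and $C$ such that the following hold for every wall, written as $P=\{x_3=0\}$. For $y\in P$, put $d(y)=\min\{r_*,{\rm dist}(y,P\cap\Delta)\}$.
\begin{enumerate}[(a)]
\item The region $\{(y,t):d(y)>0,\ |t|\leq\mu\,d(y)\}$ misses $\Delta$. In it, the leaves satisfy
\begin{equation}\label{grad}
|\nabla x_3|\leq C|x_3|/d(y)\leq1/2.
\end{equation}
\item Distinct points of $P\cap\Delta$ are at distance at least $1$.
\item Let $x\in P\cap\Delta$, $r\leq r_*$ and $Z=\{(y,t):|y-x|=r,\ |t|\leq\mu r\}$. For $n$ large, the lifts to $\Sigma_n$ of the circle $Z\cap P$ that start in $Z$ all end two sheets higher, or all end two sheets lower. Moreover, $\cL_0$ meets $Z$ at every height.
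\end{enumerate}
\end{lemma}
\begin{proof}
(a) The disk in $P$ of center $y$ and radius $d(y)/2$ is a smooth limit of minimal disks $F_n$. If $P$ is the closure of a leaf, take $F_n\subset\Sigma_n$. Otherwise, perturb the flat disk by the implicit function theorem; then $F_n\cap\Sigma_n=\emptyset$. For $a\in\Sigma_n\cap\B(y,\eta\,d(y)/8)$, the disk $S_n(a,d(y)/4)$ lies in $F_n$ or is disjoint from it. In both cases $|A|(a)\leq C/d(y)$, by Theorem~\ref{CM1}(b).

So this ball misses $\Delta$, and the leaves near $y$ contain graphs over tangent disks of radius comparable to $d(y)$. On such a graph $x_3$ is harmonic and does not change sign. The gradient estimate for nonnegative harmonic functions gives (\ref{grad}) when $\mu$ is small.

(b) Suppose that $x,x'\in P\cap\Delta$ and $0<|x-x'|<1$. We may assume that the open segment between them misses $\Delta$. Fix a small $\ve>0$ and shorten the segment by $\ve/2$ at each end. By Theorem~\ref{CM2}, it has two distinct lifts to $\Sigma_n$ that converge to it. Join their ends using Lemma~\ref{short}. The resulting loop has length at most $2|x-x'|+C\ve$, which is less than $2$. By (A2) it lies in a geodesic disk, so it bounds mod $2$ a region $\Omega_n$.

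By Lemma~\ref{fill}, $\Omega_n$ lies within $C\ve$ of the line through $x$ and $x'$. On the other hand, the midpoint of either lift is the center of an almost flat disk in $\Sigma_n$ whose radius does not depend on $\ve$. The loop crosses this disk once, so half of the disk lies in $\Omega_n$. For small $\ve$ this is a contradiction.

(c) By (b), $d=r$ on the circle. By (\ref{grad}), one turn around it changes heights on leaves by at most a fixed factor. After decreasing $\mu$, the lifts that start in $Z$ therefore stay where $\Sigma_n$ is transverse to vertical lines. They preserve the order of the sheets, so they all move by the same number of sheets. Theorem~\ref{CM2} shows that this number is $\pm2$. Since $\Sigma_n$ has finitely many sheets, a lift continued in both directions passes through every height of $Z$. The same then holds for the limit $\cL_0$.
\end{proof}

Applying (a) and (b) to each of two nearby walls gives the following.

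\begin{corollary}\label{count}
Let $P,P'$ be parallel walls at distance $t<\mu r_*$. There is a bijection from $P\cap\Delta$ to $P'\cap\Delta$ that moves each point by at most $t/\mu$ in the direction of the walls.
\end{corollary}

\begin{lemma}\label{pg}
If every horizontal plane is a wall and $\Delta\neq\emptyset$, then a subsequence of the $\Sigma_n$ converges to a minimal parking garage structure.
\end{lemma}
\begin{proof}
By Corollary~\ref{count}, every horizontal plane meets $\Delta$ and so is the closure of a leaf. By the same corollary, $\Delta$ is a union of Lipschitz graphs over the $x_3$-axis, at mutual distance at least $1$ at each height. They are vertical lines by Theorem~\ref{meeks}. Lemma~\ref{slab}(c), applied on overlapping intervals, gives a double spiral of a single handedness along each compact part of a line. A diagonal subsequence makes the handedness of each line independent of $n$.
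\end{proof}

\subsection{Every wall contains two points of $\Delta$.}

\begin{proposition}\label{key}
If a wall contains at most one point of $\Delta$, then every parallel plane at distance less than $\mu r_*$ from it is a wall.
\end{proposition}
\begin{proof}
Suppose that such a plane is not a wall, and say that it lies above the given wall. Let $P=\{x_3=0\}$ be the highest wall below it, and let $t>0$ be its height. By Corollary~\ref{count}, $P$ contains at most one point of $\Delta$.

The slab $\{0<x_3<t\}$ contains no wall. By (P1) and (P2), it misses $\Delta$, and the part $L$ of $\cL_0$ in it is a properly embedded surface to which the $\Sigma_n$ converge with multiplicity one. The harmonic function $h=x_3|_L$ takes every value in $(0,t)$ and is not constant on any open set.

Let $(\rho,\theta)$ be polar coordinates on $P$, centered at the point of $P\cap\Delta$ if there is one. Put $r=r_*/4$. Fix $h_0\in(0,\min\{t,\mu r\})$ that is a regular value of $h$ and of its restriction to $\{\rho=r\}$. Define
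\[
O=\{h\leq h_0\}\ \mbox{ if }P\cap\Delta=\emptyset,\qquad O=\{h\leq h_0,\ \rho\geq r\}\ \mbox{ otherwise.}
\]
Estimate (\ref{grad}) holds on $O$.

\medskip\noindent{\it Step 1: Numbering the sheets.}
Let the {\it base} be $P$ in the first case and the universal cover of $\{\rho\geq r\}$ in the second, and pull $O$ back to it. Each vertical fiber of $O$ can accumulate only at height $0$. By (\ref{grad}), over any compact rectangle in the base, all sufficiently low points of $O$ lie on graphs defined over the whole rectangle. In particular, the fibers are all finite or all infinite.

There is a locally constant integer function $j$ on the pulled-back surface that increases by one from each point of a fiber to the next point below. If the fibers are finite, count from the bottom. If they are infinite, number one fiber, carry the numbers of its low points over larger and larger rectangles, and count upward from these graphs. The result is locally constant because $L$ is proper in the slab.

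If $P\cap\Delta=\emptyset$, this finishes the proof. Indeed, the points with a given value of $j$ form a properly embedded graph of bounded slope, with boundary (if any) at height $h_0$. It has quadratic area growth, so logarithmic cutoff functions $\phi$ give
\[
\int\phi^2|\nabla h|^2\leq4\int(h_0-h)^2|\nabla\phi|^2\to0 .
\]
Thus $h$ is locally constant on $O$, a contradiction.

Assume from now on that $P\cap\Delta=\{\vec 0\}$. By Lemma~\ref{slab}(c) the fibers are infinite. Since the multiplicity is one, a full turn moves each low point of $O$ by two sheets. Choose the direction of $\theta$ so that the turn goes down. Then
\[
\tau=\theta+\pi j
\]
is invariant under deck transformations, and so defines a smooth function on $O$ with $d\tau=d\theta$. The value of $\tau$ determines $\theta$ modulo $\pi$, so the map $(\rho,\tau)$ is at most two-to-one. Where $\rho$ is bounded, $\tau$ is bounded below, and $h\to0$ if and only if $\tau\to\infty$. Therefore the sets
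\[
O_k=\{f\leq k\},\qquad f=\max\{|\tau|,\log\rho\},
\]
are compact. Define
\[
E(k)=\int_{O_k\cap\{\rho\geq2r\}}|\nabla h|^2,\qquad \ell(k)=\int_{\{f=k\}\cap\{\rho\geq2r\}}|\nabla h| .
\]

\medskip\noindent{\it Step 2: For each small $\ve>0$ and almost every sufficiently large $k$,}
\begin{equation}\label{flux}
E(k)\leq\ell(k)+C\ve .
\end{equation}
For $k$ large, the part of $\{f=k\}$ with $\rho\leq2r$ consists of two radial arcs on which $\tau=k$. Their heights tend to zero as $k\to\infty$. By (\ref{grad}), for $k$ large they extend in $L$ to radial arcs $\alpha_1,\alpha_2$ over $\ve\leq\rho\leq2r$, with $h\leq\ve$ on $\alpha_i$ and $\int_{\alpha_i}|\nabla h|\leq\ve$.

Fix such a $k$. For $n$ large, identify a compact domain of $L$ that contains $O_k$, the $\alpha_i$ and $\{h=h_0,\ \rho\leq r\}$ with its normal lift to $\Sigma_n$. By Lemma~\ref{short}, the inner ends of $\alpha_1$ and $\alpha_2$ are joined by a path $\sigma_n\subset\Sigma_n$ of length at most $C\ve$. Consider the mod $2$ chain
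\[
\Gamma_n=\big(O_k\cap\{\rho=r\}\big)+\{h=h_0,\ \rho\leq r\}+\big((\alpha_1\cup\alpha_2)\cap\{\rho\leq r\}\big)+\sigma_n .
\]
The boundary of the first term consists of the points of $\{\rho=r\}$ with $h=h_0$ or $\tau=k$. The other terms cancel it, so $\Gamma_n$ is a cycle. It lies in $\B(2r)$, so by Theorem~\ref{CM1}(a) it bounds a region $\Omega'_n$. By Lemma~\ref{fill}, $\Omega'_n$ lies in $\overline\B(2r)$ and has area bounded independently of $n$.

Let $\Omega_n$ be the symmetric difference of $\Omega'_n$ and $O_k$. It agrees with $O_k$ where $\rho>2r$. The curves on $\{\rho=r\}$ cancel, so
\[
\partial\Omega_n\subset\{h=h_0\}\cup\big(\{f=k\}\cap\{\rho\geq2r\}\big)\cup\alpha_1\cup\alpha_2\cup\sigma_n .
\]
With $\nu$ the outer conormal, the divergence theorem on $\Sigma_n$ gives
\[
\int_{\Omega_n}|\nabla x_3|^2=\int_{\partial\Omega_n}(x_3-h_0)\,\partial_\nu x_3-\int_{\Omega_n}(x_3-h_0)\,{\rm div}\,\nabla x_3 .
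\]
Let $n\to\infty$. The last integral tends to zero, because the metrics become flat and the areas are bounded. The lift of $\{h=h_0\}$ contributes nothing in the limit. Since $|x_3-h_0|\leq1$, the rest of the boundary contributes at most $\ell(k)+C\ve$. The lower limit of the left side is at least $E(k)$. This proves (\ref{flux}).

\medskip\noindent{\it Step 3: Length and area.}
As $O$ has bounded slope, its metric is comparable to $\rho^2\big((d\log\rho)^2+d\tau^2\big)$. In the coordinates $(\log\rho,\tau)$, the set $\{f=k\}$ covers at most twice a curve of length at most $Ck$. Hence $\int_{\{f=k\}}|\nabla f|\leq Ck$. By the Cauchy--Schwarz inequality and the coarea formula,
\[
\ell(k)^2\leq Ck\,E'(k)\qquad\mbox{for almost every large }k .
\]
The function $E$ is nondecreasing, and $E(k_0)>0$ for some $k_0$. Choose $\ve$ so that the error in (\ref{flux}) is at most $E(k_0)/2$. Then $E(k)\leq2\ell(k)$ for almost every $k$ beyond some $k_1\geq k_0$, and so
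\[
\frac1{E(k_1)}\geq\int_{k_1}^\infty\frac{E'(k)}{E(k)^2}\,dk\geq\int_{k_1}^\infty\frac{dk}{4Ck}=\infty .
\]
This contradiction proves the proposition.
\end{proof}

\begin{corollary}\label{two}
Every wall contains at least two points of $\Delta$. In particular, every wall is the closure of a leaf.
\end{corollary}
\begin{proof}
Suppose that a horizontal wall contains at most one point of $\Delta$. Applying Proposition~\ref{key} and Corollary~\ref{count} repeatedly, we find that all horizontal planes are walls and contain the same number of points of $\Delta$.

If this number is zero, then the $\Sigma_n$ converge smoothly to planes, and a subsequence of the $\beta_n$ converges to a geodesic loop of length $2$ in a plane. This is impossible.

If the number is one, then Lemmas~\ref{pg} and~\ref{onecol} show that $\beta_n$ is contractible along a subsequence. So $\beta_n$ bounds a disk in $\Sigma_n$, whose area is bounded by Lemma~\ref{fill}. The Gaussian curvature is at most $o(1)$ and $\beta_n$ has at most one corner. The Gauss--Bonnet formula then gives $2\pi\leq o(1)+\pi$, a contradiction.
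\end{proof}

\subsection{Items 4, 5 and 6.}

\begin{lemma}\label{connected}
For each $R$ there is $R'$ such that $\Sigma_n\cap\B(R)\subset S_n(p_n,R')$ for $n$ large.
\end{lemma}
\begin{proof}
Otherwise, along a subsequence, there are radii $t_n\to\infty$ such that $\partial\B(t_n)$ is transverse to $\Sigma_n$ and two components of $\Sigma_n\cap\B(t_n)$ meet $\B(R)$. Then some segment in $\B(R)$ joins two different components $\Sigma',\Sigma''$ and has its interior in a component $V$ of $\B(t_n)-\Sigma_n$.

The boundary of $V$ is a barrier for the Plateau problem~\cite{my}. So $\partial\Sigma'$ bounds a least-area surface $F_n\subset\overline V$ homologous to $\Sigma'$, and $F_n$ meets the segment. Each component of $F_n$ lies in $\Sigma_n$ or has interior disjoint from it. By Schoen's curvature estimate~\cite{sc} and Theorem~\ref{stable}(b), a subsequence of the $F_n$ has a plane $P$ in its limit. No leaf crosses $P$, and Theorem~\ref{CM1}(b) shows that $P\cap\Delta=\emptyset$. This contradicts Corollary~\ref{two}.
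\end{proof}

Renumber the points $p_n$ of our subsequence, and redefine $M_n$ accordingly. Items 1, 2 and 3 persist. By Lemma~\ref{connected}, the new surfaces eventually agree with the old ones on every compact set, so the limit is unchanged. The same applies to any further subsequence. There are now three cases, and they give mutually exclusive limits.

\medskip\noindent{\it Case 1: $\Delta=\emptyset$.}
By Corollary~\ref{two} there are no walls, and so no flat leaves. By (P2), $\cL_0$ is a properly embedded surface $M_\infty$ and the convergence has multiplicity one. The surface contains $\vec 0$, and it is connected by Lemma~\ref{connected}.

A subsequence of the $\beta_n$ converges to a geodesic loop of length $2$ at $\vec 0$, so $I_{M_\infty}(\vec 0)\leq1$. The exponential maps of $M_\infty$ are local diffeomorphisms, since its curvature is nonpositive. If one of them failed to be injective on an open disk of radius less than $1$, so would a nearby exponential map of $\Sigma_n$ for $n$ large, contrary to item~2. Hence $I_{M_\infty}\geq1$, and item~4 holds.

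\medskip
If $\Delta\neq\emptyset$, then walls exist by (P1). They are closures of leaves, so they are parallel, and we rotate them to be horizontal. Let $X\subset\R$ be the nonempty closed set of their heights.

\medskip\noindent{\it Case 2: $\Delta\neq\emptyset$ and $X=\R$.}
By Lemma~\ref{pg}, after passing to a subsequence the limit is a minimal parking garage structure. It has at least two columns by Corollary~\ref{two}. If the genus is bounded, Proposition~\ref{genus} shows that no two columns have the same handedness. So there are exactly two, they are oppositely handed, and the same proposition gives genus zero in each fixed ball. Thus item~5 holds.

\medskip\noindent{\it Case 3: $\Delta\neq\emptyset$ and $X\neq\R$.}
Some leaf crosses a horizontal plane, and this leaf is not flat. Define
\[
\cS=\Delta\cap x_3^{-1}(\partial X),\qquad S(\cL)=\Delta-\cS,\qquad\cL=\cL_0\cup S(\cL).
\]
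The set $\cS$ is closed, and it is nonempty by Corollary~\ref{two}. Over the interior of $X$, the set $\cL$ is the foliation by horizontal planes. So $\cL$ is a minimal lamination of $\R^3-\cS$, in which $S(\cL)$ is closed.

The lamination does not extend across any $x\in\cS$. Indeed, apply Lemma~\ref{slab}(c) at heights outside $X$ close to that of $x$. It gives nonflat leaves arbitrarily near $x$, and by (P2) the lifts to these leaves of small circles around $x$ do not close up.

The closures of the flat leaves are exactly the walls. Each wall contains at least two points of $\Delta$ by Corollary~\ref{two}, at mutual distance at least $1$ by Lemma~\ref{slab}(b). By construction, these points all lie in $\cS$ or all lie in $S(\cL)$. Thus item~6 holds, and Theorem~\ref{main} is proved. \hfill$\Box$

\end{document}
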